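# Least Favorable Moves, Posterior Contraction, and the Semiparametric Bernstein-von Mises Theorem for General Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that one fixed random perturbation gives the semiparametric Bernstein-von Mises property to every prior that meets the usual conditions for posterior contraction at a rate $o(n^{-1/4}\log^{-2}n)$. The setting is a smooth i.i.d. model with a bounded parameter set, together with any countable family of smooth functionals. The perturbation moves a prior draw an arbitrarily small distance along least favorable directions. It does not depend on the data, the sample size, or the prior. The ordinary posterior under the perturbed prior keeps the original contraction rate, and its marginals for all the functionals are asymptotically normal in total variation and efficient. No prior invariance condition, Donsker condition, or orthogonal parametrization is needed. The exponent $1/4$ is optimal.

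## 1 Introduction

### 1.1 Overview

This paper studies Bayesian inference on a finite-dimensional functional $\psi(\theta)$ of an infinite-dimensional parameter $\theta$. Credible sets for $\psi(\theta)$ are efficient confidence sets when the *Bernstein-von Mises theorem* holds, that is, when the posterior satisfies

$$
\psi(\theta)\mid Z_1,\dots,Z_n\ \approx\ \mathcal N(\hat\psi_n,\Sigma/n) \tag{1}
$$

for an efficient estimator $\hat\psi_n$ and the efficiency bound $\Sigma$.

A frequentist can take essentially any estimator of $\theta$ that converges faster than $n^{-1/4}$ and turn it into an efficient estimator of $\psi$ (Chernozhukov et al., 2018). A good contraction rate does not give a Bayesian (1). The prior must also be nearly unchanged by shifts in the least favorable direction. This *prior invariance* condition has to be checked prior by prior and functional by functional, and it fails for some standard adaptive priors.

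Walker (2023) removes the condition in the partially linear model by placing independent priors on the coordinates of the Robinson (1988) parametrization. He asks to which other models the idea extends. The reparametrization itself has limited reach, because two functionals of a density already need not admit orthogonal coordinates (Section 4.2). I show that its benefit is available in general.

Take a draw from any prior $\Pi$ and apply a random sequence of small moves. Each move follows the least favorable direction of one functional, evaluated at the current point. Let $\Pi^*$ be the law of the end point. Theorem 1 states that, if $\Pi$ satisfies the standard prior mass and entropy conditions at a rate $\delta_n=o(n^{-1/4}\log^{-2}n)$, then the posterior under $\Pi^*$ contracts at rate $\delta_n$ and satisfies (1) in total variation.

The theorem has three consequences.

1. The prior is a black box. It may be discrete, hierarchical or adaptive, and nothing is assumed about its shifts.
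2. One posterior serves countably many functionals, linear or not, while estimating $\theta$ at the original rate.
3. Inference uses Bayes' rule alone. There is no pilot estimator, sample splitting, undersmoothing or correction of posterior draws.

Theorem 2 shows that no procedure has this guarantee at the rate $n^{-1/4}$.

### 1.2 Related Literature

The role of prior invariance was identified by Castillo (2012), Rivoirard and Rousseau (2012), and Castillo and Rousseau (2015). The last two papers give examples in which (1) fails. Rosa (2026) expresses the contribution of the prior as a weighted divergence of a vector field and uses it to correct the functional. My proof conditions on all but finitely many variables, as do Bickel and Kleijn (2012) and Walker (2023). The closest result is Walker's, which concerns the partially linear model and assumes an empirical process condition in addition to contraction.

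A second literature modifies the prior or posterior using the data. Yang, Cheng and Dunson (2015) and Ray and van der Vaart (2020) build an estimated least favorable direction into the prior, and I take from them the idea of adding prior variation in that direction. Breunig, Liu and Yu (2025) combine such a prior with a posterior correction and obtain double robustness for average treatment effects. Yiu et al. (2025) treat general functionals by correcting posterior draws under a Donsker-type condition. Part of their motivation is that each estimand seems to need its own modification of the prior. Theorem 1 shows that one modification suffices.

Finally, Bickel and Ritov (2003) ask for estimators that are rate optimal and also efficient when plugged into many functionals. They show that this is impossible uniformly over very large families. Ritov et al. (2014) argue that priors attaining both global and local minimax rates exist in principle. The moves used here are the fluctuations of targeted learning (van der Laan and Rubin, 2006; van der Laan and Gruber, 2016), with step sizes drawn from a prior instead of fitted. The change of measure in Lemma 2 is standard; see Ghosal, Ghosh and van der Vaart (2000) and Kleijn (2021). The new ingredients are the multiscale law of the moves and Lemma 4, which controls them under the posterior.

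### 1.3 Outline of Paper

Section 2 sets up the model and constructs $\Pi^*$. Section 3 states the main theorem and applies it to two classes of models. Section 4 explains the proof, compares the method with reparametrization, and gives the lower bound. Section 5 lists open questions. The appendices contain the proofs.

## 2 Data Generating Process and Bayesian Inference

### 2.1 Data Generating Process

The observations $Z^{(n)}=(Z_1,\dots,Z_n)$ are i.i.d. from $P_0=P_{\theta_0}$, and $\mathbb P_n$ is their empirical measure. The model consists of positive densities $p_\theta$, indexed by a convex subset $\Theta$ of a Banach space $(\mathbb B,\|\cdot\|_\infty)$. The space also carries a seminorm $\|\cdot\|_2\le\|\cdot\|_\infty$. In the examples these are a supremum norm and an $L^2$ norm.

The true parameter lies in a set $\Theta_0\subset\Theta$. For some $r\in(0,1]$, the set $\Theta$ contains the closed $\|\cdot\|_\infty$-ball of radius $r$ around each point of $\Theta_0$.

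Let $\ell_\theta=\log p_\theta$. I suppose there are scores $\dot\ell_\theta[v]$, linear in $v\in\mathbb B$, such that $\ell_{\theta+v}-\ell_\theta=\int_0^1\dot\ell_{\theta+\tau v}[v]\,d\tau$ whenever $\theta,\theta+v\in\Theta$. Write

$$
\dot\ell_0=\dot\ell_{\theta_0},\qquad \langle v,v'\rangle=P_0\big(\dot\ell_0[v]\,\dot\ell_0[v']\big),\qquad h^2(\theta,\theta')=\int(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2,
$$

and let $\|\cdot\|_{P_0}$ be the $L^2(P_0)$ norm. Throughout, $L$ is a sufficiently large constant.

**Assumption 1.** The $\|\cdot\|_\infty$-diameter of $\Theta$ is at most $L$, and the following hold for all $\theta,\theta'\in\Theta$ and $v\in\mathbb B$.

1. $|\dot\ell_\theta[v]|\le F\|v\|_\infty$ for a function $F$ with $P_0e^{F/L}\le2$.
2. $\|\dot\ell_0[v]\|_{P_0}\le L\|v\|_2$, and
$$
\|\dot\ell_\theta[v]-\dot\ell_0[v]\|_{P_0}\le L\|\theta-\theta_0\|_2\|v\|_\infty,\qquad
\big|P_0\dot\ell_\theta[v]+\langle\theta-\theta_0,v\rangle\big|\le L\|\theta-\theta_0\|_2^2\|v\|_\infty .
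$$
3. $L^{-1}\|\theta-\theta'\|_2\le h(\theta,\theta')\le L\|\theta-\theta'\|_2$.

These are Taylor bounds for the likelihood of one observation. They place no smoothness or entropy restriction on the elements of $\Theta$.

The researcher chooses maps $V_1,V_2,\dots:\Theta\to\mathbb B$. Typically $V_j(\theta)$ is the least favorable direction of the $j$th functional at $\theta$. A finite list is padded with zeros.

**Assumption 2.** Each $V_j$ is bounded, and is Lipschitz both from $\|\cdot\|_\infty$ to $\|\cdot\|_\infty$ and from $\|\cdot\|_2$ to $\|\cdot\|_2$.

I multiply each $V_j$ by a positive constant so that $\|V_j(\theta)\|_\infty\le r$ and both Lipschitz constants are at most one. This does not affect the next definition.

**Definition 1.** A functional $\psi:\Theta\to\mathbb R^d$ is *covered* if there is a $d\times J$ matrix $\alpha$, with $J$ finite, such that the directions $\gamma_i=\sum_{j\le J}\alpha_{ij}V_j(\theta_0)$ satisfy

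$$
\big|\psi_i(\theta)-\psi_i(\theta')-\langle\gamma_i,\theta-\theta'\rangle\big|\le L\|\theta-\theta'\|_2\big(\|\theta-\theta_0\|_2+\|\theta'-\theta_0\|_2\big) \tag{2}
$$

for all $i\le d$ and $\theta,\theta'\in\Theta$, and the matrix $\Sigma=(\langle\gamma_i,\gamma_l\rangle)_{i,l}$ is nonsingular. The constant $L$ may depend on $\psi$, and I take it to bound $J$, $\|\alpha\|$ and $\|\Sigma^{-1}\|$.

The vector $\tilde\psi=(\dot\ell_0[\gamma_i])_{i\le d}$ consists of scores and represents the derivative of $\psi$. It is therefore the efficient influence function. The efficiency bound is $\Sigma$, and every efficient estimator agrees up to $o_P(n^{-1/2})$ with

$$
\hat\psi_n=\psi(\theta_0)+\mathbb P_n\tilde\psi .
$$

### 2.2 Bayesian Inference

The starting point is a *base prior* $\Pi$ on $\Theta_0$. It need only satisfy the usual sufficient conditions for posterior contraction.

**Assumption 3.** There are sequences $\epsilon_n\le\delta_n$ with $n\epsilon_n^2\ge n^{1/L}$ and $\delta_n=o(n^{-1/4}\log^{-2}n)$ for which the following hold.

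1. $\Pi(\|\theta-\theta_0\|_2\le\epsilon_n)\ge e^{-Ln\epsilon_n^2}$ for large $n$.
2. For every $A>0$ there are a constant $C_A$ and sets $\Theta_n$ such that, for large $n$, $\Pi(\Theta_n^c)\le e^{-An\epsilon_n^2}$ and $\Theta_n$ can be covered by $e^{C_An\delta_n^2}$ balls of $\|\cdot\|_2$-radius $C_A\delta_n$.

I now construct $\Pi^*$. A *move* is a pair $(j,t)\in\mathbb N\times\mathbb R$. It acts by $\theta\mapsto\theta+tV_j(\theta)$. A *word* $u=((j_1,t_1),(j_2,t_2),\dots)$ is a finite or infinite sequence of moves. It has $N(u)$ moves and *length* $|u|=\sum_i|t_i|$. Let $\Phi_u\theta$ be the result of applying the moves in order, and let $uu'$ denote $u$ followed by $u'$. Then

$$
\|\Phi_u\theta-\theta\|_\infty\le r|u| . \tag{3}
$$

Hence any word of length at most one, started in $\Theta_0$, has a convergent trajectory in $\Theta$.

Let $\nu$ be the measure on finite words that gives weight $\prod_i2^{-j_i}\,dt_i$ to $u$. For $k\ge1$ put $b_k=1/(k(k+1))$. Let $U_k$ be the set of finite words of length at most $b_k$ whose first $k$ directions are $1,\dots,k$. Define the probability measure

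$$
Q_k(du)=c_k^{-1}\exp(-2^k|u|)\,\mathbf 1\{u\in U_k\}\,\nu(du), \tag{4}
$$

where $c_k$ is the normalizing constant. For $k\ge2$, a draw from $Q_k$ takes one Laplace step of scale $2^{-k}$ in each of the first $k$ directions. It then takes a geometric number of further such steps in random directions. The whole word is conditioned to have length at most $b_k$.

**Definition 2.** Draw $\bar\theta\sim\Pi$ and *blocks* $u_k\sim Q_k$, $k\ge1$, all independently. The *perturbed prior* $\Pi^*$ is the law of $\Phi_{u_1u_2\cdots}\bar\theta$.

Since $\sum_kb_k=1$, each draw moves by at most $r$, and $r$ may be taken as small as desired. Inference is based on the ordinary posterior

$$
\Pi^*(d\theta\mid Z^{(n)})\propto\prod_{i=1}^np_\theta(Z_i)\,\Pi^*(d\theta).
$$

I assume that likelihoods, functionals and $\|\cdot\|_2$-distances are jointly measurable in the data and the variables that generate the draw. In the examples this holds whenever $\bar\theta$ is a jointly measurable process.

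**Remark 1 (Finitely Many Blocks).** The proofs are unchanged if all blocks beyond any index of at least $\frac12\log_2n$ are dropped. The truncated prior has $O(\log^2n)$ compulsory moves and a random number of optional ones.

## 3 Bernstein-von Mises Theorem

### 3.1 General Theorem

**Theorem 1.** *Under Assumptions 1, 2 and 3, the following limits hold in $P_0^n$-probability.*

1. *For some constant $D$, $\ \Pi^*(\|\theta-\theta_0\|_2>D\delta_n\mid Z^{(n)})\to0$.*
2. *For every covered functional $\psi$,*
$$
\Big\|\Pi^*\big(\psi(\theta)\in\cdot\mid Z^{(n)}\big)-\mathcal N\big(\hat\psi_n,\Sigma/n\big)\Big\|_{TV}\to0 .
$$

*Both statements remain true when $\Pi$ and $\theta_0$ vary with $n$, provided the constants $L$ and $C_A$ do not.*

**Remark 2 (Uncertainty Quantification).** Let $\psi$ be scalar, and let $z_q$ be the standard normal $q$-quantile. By Part 2, the posterior $q$-quantile of $\psi(\theta)$ is $\hat\psi_n+z_q\sqrt{\Sigma/n}+o_P(n^{-1/2})$. The posterior median is therefore efficient, and equal-tailed credible intervals have asymptotically exact coverage.

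**Remark 3 (No Donsker Condition).** Assumption 3 bounds entropy at the single scale $\delta_n$, and the bound is used only to build tests. No entropy integral is required, and no supremum of an empirical process over a sieve appears in the proof.

### 3.2 Sufficient Conditions and Examples

#### 3.2.1 Base Priors

**Proposition 1.** *Up to constant factors in $\epsilon_n$ and $\delta_n$, Parts 1 and 2 of Assumption 3 are preserved by $\|\cdot\|_2$-Lipschitz maps, and by finite products of priors with common rates. They hold with $\delta_n=\epsilon_n$ for the following priors.*

1. *A prior on a finite-dimensional box with density bounded away from zero, for any $\epsilon_n\to0$ with $n\epsilon_n^2\ge n^{1/L}$.*
2. *A centered Gaussian prior on a separable space whose concentration function at the truth, evaluated at $\epsilon_n$, is at most $n\epsilon_n^2$.*
3. *The series $\sum_{i\le I}\zeta_ie_i$, where $(e_i)$ is an orthonormal basis of $L^2[0,1]^{d_w}$, the $\zeta_i$ are independent and uniform on $[-R,R]$, and $I$ is independent of them with $\Pr(I=i)\propto e^{-i\log i}$. Here $\|\cdot\|_2$ is at most a multiple of the Lebesgue $L^2$ norm. The true coefficients lie in $[-R,R]$ and satisfy $\sum_{i>l}\zeta_{0i}^2=O(l^{-2\sigma/d_w})$. The rate is $\epsilon_n=(\log n/n)^{\sigma/(2\sigma+d_w)}$.*

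Clipping a function to an interval is a Lipschitz map. An unbounded prior can therefore be clipped to any interval that contains the range of the true function.

#### 3.2.2 Example 1 – Conditionally Parametric Models

These are the models of Severini and Wong (1992). Let $Z=(O,W)$, where the covariate $W$ has an arbitrary law on a Polish space. Given $W$, the vector $O$ has density $f_{\theta(W)}$ with $\theta(w)=(\beta,\eta(w))$. The component $\beta\in\mathbb R^{d_\beta}$ may be absent.

Let $\mathcal K$ be a compact box, and let $\mathcal K_0$ be a compact box in its interior. The sets $\Theta$ and $\Theta_0$ consist of all measurable $\theta$ of this form with values in $\mathcal K$ and $\mathcal K_0$, respectively. The norms are the supremum norm and the $L^2$ norm under the law of $W$.

**Assumption 4.** The densities $f_\vartheta$, $\vartheta\in\mathcal K$, are positive and distinct, and their Fisher information $I(\vartheta)$ is positive definite. The map $\vartheta\mapsto\log f_\vartheta(o)$ is $C^3$. Its derivatives of orders one to three are bounded by a function $F(o)$ with $\sup_\vartheta\int e^{F/L}f_\vartheta\le2$.

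Fix any functions $\varphi_1,\varphi_2,\dots\in C^2(\mathcal K)$, and let $\mathbf e_i$ be the $i$th unit vector. The maps $V_j$ are obtained by evaluating the following at $\theta(w)$:

$$
\big(\mathbf e_i,\ -I_{\eta\eta}^{-1}I_{\eta\beta}\mathbf e_i\big),\quad i\le d_\beta,\qquad\qquad\big(0,\ I_{\eta\eta}^{-1}\nabla_\eta\varphi_l\big),\quad l\ge1. \tag{5}
$$

They do not involve the law of $W$.

**Proposition 2.** *Under Assumptions 3 and 4, Theorem 1 applies with the maps (5). In particular:*

1. *The parameter $\beta$ is covered, with $\Sigma^{-1}=P_0\big[(I_{\beta\beta}-I_{\beta\eta}I_{\eta\eta}^{-1}I_{\eta\beta})(\theta_0(W))\big]$.*
2. *Give the law $G$ of $W$ an independent Dirichlet process prior. Let $\varphi$ be a finite linear combination of the $\varphi_l$ and the coordinates of $\beta$, and let $\chi=\int\varphi(\theta(w))\,dG(w)$. Then the posterior law of $\sqrt n(\chi-\chi_0-\mathbb P_n\tilde\chi)$ converges weakly in probability to $\mathcal N(0,P_0\tilde\chi^2)$. Here $\chi_0$ is the true value and $\tilde\chi$ is the efficient influence function.*

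Part 1 includes the Gaussian partially linear model. It also includes partially linear logit and probit models with several treatment arms.

Part 2 includes causal inference with a binary treatment and a binary outcome. Take $\eta=(\pi,\mu_0,\mu_1)$, the propensity score and the two outcome regressions, with $\mathcal K\subset(0,1)^3$. Let the $\varphi_l$ be all monomials. By the delta method, one posterior is then efficient for the average treatment effect, the effect on the treated, the overlap-weighted effect, and every moment of the conditional effect $\mu_1-\mu_0$. Nothing is assumed about the smoothness of the covariate distribution.

#### 3.2.3 Example 2 – Functionals of a Density

Let $\lambda$ be a probability measure and let $0<c\le1/4$. Let $\Theta$ and $\Theta_0$ be the sets of $\lambda$-densities with values in $[c,1/c]$ and $[2c,1/(2c)]$, respectively. I identify $p$ with $p-1$ in the space of bounded functions that integrate to zero. The norms are the supremum norm and the $L^2(\lambda)$ norm.

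Call $\psi$ *smooth* if

$$
\psi(p)-\psi(q)=\int_0^1\!\!\int\dot\psi_{q+\tau(p-q)}\,(p-q)\,d\lambda\,d\tau
$$

for a map $p\mapsto\dot\psi_p$ that is bounded and Lipschitz in both norms. Examples are entropy, $\int p^a\,d\lambda$, mutual information, and expectations of bounded kernels.

**Proposition 3.** *Let $\psi_1,\psi_2,\dots$ be smooth, and set $V_j(p)=p\,\big(\dot\psi_{j,p}-\int\dot\psi_{j,p}\,p\,d\lambda\big)$. Under Assumption 3, Theorem 1 applies. Every finite vector of the $\psi_j$ with a nonsingular efficiency bound is covered.*

**Remark 4 (Adaptation).** In either example, build $\Pi$ from clipped copies of the series in Proposition 1. For a density, exponentiate and normalize the clipped series. Then $\Pi^*$ depends on neither $n$ nor $\sigma$. For every $\sigma>d_w/2$, its posterior contracts at the near-minimax rate $(\log n/n)^{\sigma/(2\sigma+d_w)}$ and is efficient for all the listed functionals.

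## 4 Discussion

### 4.1 Why Theorem 1 Works

The base prior can favor a wrong value of $\psi$ by a factor of order $e^{Cn\epsilon_n^2}$. The posterior may respond by pushing the early blocks to their length limits, and the proof makes no attempt to control those blocks.

Filling block $k$, however, costs about $2^kb_k$ in log prior mass. The block therefore has room to spare once $2^kb_k\gg n\epsilon_n^2$. Its step sizes also have a nearly flat prior on the scale $n^{-1/2}$ as long as $2^k\ll\sqrt n$. Up to logarithms, some block has both properties exactly when $\epsilon_n\ll n^{-1/4}$. The steps of that block act as a free parameter for $\psi$.

It remains to show that later moves do not bend this parameter away from the least favorable direction. A bound based on prior mass alone is too weak for this. The optional moves in (4) solve the problem. Any word used in block $k$ can be appended to block $k-1$ instead, where it produces the same displacement at half the penalty. The posterior therefore keeps the late blocks short, whatever the base prior prefers. This is Lemma 4.

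### 4.2 Comparison with Reparametrization

Consider the Gaussian partially linear model $Y=X\beta+\eta(W)+U$, with $m_2(W)=E[X\mid W]$. In the coordinates $(\beta,\eta,m_2)$, the first map in (5) is $(1,-m_2,0)$. Any word in this direction sends $(\beta,\eta,m_2)$ to $(\beta+T,\eta-Tm_2,m_2)$ for some scalar $T$. It leaves $m_2$ and $m_1=\eta+\beta m_2$ fixed. The perturbation thus adds independent noise to $\beta$ in exactly the coordinates used by Walker (2023).

Such coordinates need not exist for a vector functional, as Cox and Reid (1987) note for parametric models. In Example 2, take Lebesgue measure on $[0,1]$ and the functionals $\bar z=\int zp$ and $\int p^2$. Their least favorable directions are proportional to $V_1=p(z-\bar z)$ and $V_2=p(p-\int p^2)$. Differentiation gives the Lie bracket

$$
DV_2[V_1]-DV_1[V_2]=p\Big\{(z-\bar z)p-\int(z-\bar z)p^2\Big\}.
$$

Holding an orthogonal nuisance parameter fixed would trace out a surface tangent to $V_1$ and $V_2$, so the bracket would lie in their span. That happens only when $p$ is a ratio of two affine functions. This pair therefore has no smooth orthogonal parametrization, yet Proposition 3 applies to it.

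### 4.3 Optimality of the Rate Condition

**Theorem 2.** *In Example 2, take Lebesgue measure on $[0,1]$ and $\psi(p)=\int p^2$, with efficiency bound $\Sigma(p)$. There are finite sets $\mathcal P_n\subset\Theta_0$ with the following properties.*

1. *The uniform prior on $\mathcal P_n$ satisfies Parts 1 and 2 of Assumption 3 at every point of $\mathcal P_n$, with $\epsilon_n=\delta_n=n^{-1/4}$ and fixed constants.*
2. *No estimator $T_n$ satisfies $\sqrt{n/\Sigma(p)}\,(T_n-\psi(p))\rightsquigarrow\mathcal N(0,1)$ uniformly over $p\in\mathcal P_n$.*

If the conclusion of Theorem 1 held along all sequences of truths in $\mathcal P_n$, the posterior median would be such an estimator. The rate condition in the uniform statement of Theorem 1 is therefore sharp up to its logarithmic factor. The same limit applies to data-dependent priors and posterior corrections. The proof is a standard mixture argument, close in spirit to the structure-agnostic bounds of Balakrishnan, Kennedy and Wasserman (2023).

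## 5 Conclusion

In the models studied here, the standard conditions for contraction faster than $n^{-1/4}\log^{-2}n$ are all that a base prior must supply. A fixed and arbitrarily small perturbation then yields efficient inference for countably many functionals through Bayes' rule.

Several questions remain open. Theorem 1 assumes a correctly specified likelihood, whereas Walker (2023) allows misspecification. It uses one rate for all nuisance components, so it does not give the double robustness that Breunig, Liu and Yu (2025) obtain with a corrected posterior. Assumption 1 excludes unbounded parameter sets and ill-posed inverse problems. I have also not studied the cost of sampling from the posterior.

## Appendix A: Proof of Theorem 1 and Associated Lemmas

Throughout, $n$ is large. Constants, including those implicit in $\lesssim$, $O$ and $o$, depend only on the constants and sequences in the assumptions and in Definition 1. This yields the last sentence of Theorem 1.

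Let $\xi=(\bar\theta,u_1,u_2,\dots)$ have law $\mu=\Pi\otimes\bigotimes_kQ_k$, and put $\theta(\xi)=\Phi_{u_1u_2\cdots}\bar\theta$. Define

$$
R_n(\theta)=\prod_{i=1}^n\frac{p_\theta}{p_{\theta_0}}(Z_i),\qquad\mu_n(d\xi)\propto R_n(\theta(\xi))\,\mu(d\xi).
$$

The posterior of $\theta$ is the law of $\theta(\xi)$ under $\mu_n$. A statement about $(\xi,Z^{(n)})$ holds *typically* if its $\mu_n$-probability tends to one in $P_0^n$-probability.

Set $x_n=n\epsilon_n^2$, and define $k_n$ by $2^{k_n}\le\sqrt n/\log n<2^{k_n+1}$. By Assumption 1, the event

$$
\mathcal E_n=\Big\{\max_{i\le n}F(Z_i)\le2L\log n\Big\}
$$

has probability at least $1-2/n$.

### A.1 Proof of Theorem 1

The argument rests on four lemmas, which are proved in Appendix A.2.

**Lemma 1.** *Let $u$ and $u'$ be words of length at most one with the same directions and with step sizes $t_i$ and $t_i'$. If the trajectories stay in $\Theta$, then for $q\in\{2,\infty\}$,*

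$$
\|\Phi_u\theta-\Phi_{u'}\theta'\|_q\le e\Big(\|\theta-\theta'\|_q+\sum_i|t_i-t_i'|\Big),\qquad
\|\Phi_u\theta-\Phi_u\theta'-(\theta-\theta')\|_q\le e\,|u|\,\|\theta-\theta'\|_q .
$$

**Lemma 2.** *There are constants $C_0$ and $D$ with the following properties.*

1. *If the measurable sets $B_n$ satisfy $\int P^n_{\theta(\xi)}\{z:(\xi,z)\in B_n\}\,\mu(d\xi)\le e^{-C_0x_n}$, then typically $(\xi,Z^{(n)})\notin B_n$.*
2. *Typically $\|\theta(\xi)-\theta_0\|_2\le D\delta_n$.*

**Lemma 3.** *For $l\le n^{O(1)}$, let $g_{\xi,l}$ be jointly measurable functions that do not depend on the data. Suppose $|g_{\xi,l}|\le\Gamma_n$ and $\|g_{\xi,l}\|_{P_0}\le\Gamma_n\delta_n$. Then typically*

$$
\max_l|(\mathbb P_n-P_0)g_{\xi,l}|\lesssim\Gamma_n\delta_n^2 .
$$

**Lemma 4.** *Typically $\sum_{k\ge k_n}|u_k|\lesssim n^{-1/2}\log^3n$.*

**Proof of Theorem 1.** Part 1 is contained in Lemma 2. For Part 2, Step 1 isolates a $d$-dimensional parameter inside block $k_n$. Step 2 expands its likelihood, Step 3 finds its conditional posterior, and Step 4 passes to $\psi$.

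*Step 1.* Let $t\in\mathbb R^J$ collect the first $J$ step sizes of $u_{k_n}$. Their directions are $1,\dots,J$, since $k_n\ge J$. The Gram matrix of $V_1(\theta_0),\dots,V_J(\theta_0)$ is bounded, so $\Sigma\lesssim\alpha\alpha^\top$ and $\alpha\alpha^\top$ has a bounded inverse. Write

$$
t=t^\perp+\alpha^\top s,\qquad s=(\alpha\alpha^\top)^{-1}\alpha t\in\mathbb R^d .
$$

Let $\omega$ be $\xi$ with $t$ replaced by $t^\perp$, and write $\theta(\xi)=\theta_\omega(s)$. Given $\omega$, the prior density of $s$ is proportional to $e^{-\lambda_\omega(s)}$ on the set where $|u_{k_n}|\le b_{k_n}$. Here

$$
\lambda_\omega(s)=2^{k_n}|t^\perp+\alpha^\top s|_1
$$

has Lipschitz constant $O(\sqrt n/\log n)$.

Put $H=C_1n^{-1/2}\log^3n$, $T_0=[-H,H]^d$ and $T=[-2H,2H]^d$. Assumption 3 gives

$$
H=o(\delta_n),\qquad nH\delta_n^2\log n\to0. \tag{6}
$$

Call $\omega$ *regular* if its blocks $k\ge k_n$ have total length at most $H$ and $\|\theta_\omega(0)-\theta_0\|_2\le(D+1)\delta_n$. For $C_1$ large, Lemmas 1, 2 and 4 show that typically $\omega$ is regular and $s\in T_0$. For regular $\omega$, the support of $s$ contains $T$, because $H=o(b_{k_n})$.

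For regular $\omega$ and $s,s'\in T$, I claim that

$$
\|\theta_\omega(s)-\theta_\omega(s')\|_\infty\lesssim|s-s'|,\qquad
\Big\|\theta_\omega(s)-\theta_\omega(s')-\sum_i(s_i-s_i')\gamma_i\Big\|_2\lesssim\delta_n|s-s'|. \tag{7}
$$

The first bound follows from Lemma 1. For the second, change the coordinates of $t$ one at a time. Changing $t_j$ by $\Delta$ changes the point reached after that move by $\Delta V_j(\theta^\circ)$, where $\theta^\circ$ is the point before the move. The remaining moves have length $O(H)$. By Lemma 1, the end point therefore changes by $\Delta V_j(\theta^\circ)+O(H|\Delta|)$. By (3), $\theta^\circ$ is within $O(H)$ of $\theta_\omega(0)$, so $\|V_j(\theta^\circ)-V_j(\theta_0)\|_2\lesssim\delta_n$. Summing over $j$ proves (7).

*Step 2.* For regular $\omega$ and $s\in T$, let $v=\theta_\omega(s)-\theta_\omega(0)$ and

$$
g_{\omega,s}=\ell_{\theta_\omega(s)}-\ell_{\theta_\omega(0)}-s^\top\tilde\psi=\int_0^1\Big(\dot\ell_{\theta_\omega(0)+\tau v}[v]-\dot\ell_0\Big[\sum_is_i\gamma_i\Big]\Big)d\tau .
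$$

Assumption 1 and (7) give

$$
|g_{\omega,s}|\lesssim HF,\qquad|g_{\omega,s}-g_{\omega,s'}|\lesssim F|s-s'|,\qquad\|g_{\omega,s}\|_{P_0}\lesssim H\delta_n .
$$

Let $a_\omega=(\langle\gamma_i,\theta_\omega(0)-\theta_0\rangle)_{i\le d}$. Part 2 of Assumption 1 gives $P_0\tilde\psi=0$. Together with (7), it also gives

$$
P_0g_{\omega,s}=-\langle\theta_\omega(0)-\theta_0,v\rangle-\tfrac12\langle v,v\rangle+O(H\delta_n^2)=-s^\top a_\omega-\tfrac12s^\top\Sigma s+O(H\delta_n^2).
$$

Let $\bar g_{\omega,s}=g_{\omega,s}\mathbf 1\{F\le2L\log n\}$ for regular $\omega$, and let it be zero otherwise. On $\mathcal E_n$ the truncation does not change $\mathbb P_ng_{\omega,s}$. By the Cauchy-Schwarz inequality, it changes $nP_0g_{\omega,s}$ by $O(H)$.

Apply Lemma 3 to $\bar g_{\omega,s}$, with $s$ in a grid of mesh $n^{-2}$ in $T$ and $\Gamma_n\asymp H\log n$. Passing from the grid to all of $T$ changes $n(\mathbb P_n-P_0)\bar g_{\omega,s}$ by $O(\log n/n)$. By (6), typically

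$$
\sup_{s\in T}n\,|(\mathbb P_n-P_0)g_{\omega,s}|=o(1).
$$

Define $\hat s=\Sigma^{-1}(\mathbb P_n\tilde\psi-a_\omega)$. Completing the square shows that typically, uniformly over $s\in T$,

$$
\log R_n(\theta_\omega(s))=C(\omega,Z^{(n)})-\tfrac n2(s-\hat s)^\top\Sigma(s-\hat s)+o(1). \tag{8}
$$

*Step 3.* Let $\pi_\omega$ be the posterior law of $s$ given $\omega$. Since typically $s\in T_0$, Markov's inequality shows that typically $\pi_\omega(T_0)=1-o(1)$. Fix data and a regular $\omega$ for which this and (8) hold.

I first show that $\rho=|\hat s|_\infty\le3H/2$. Suppose not, and put $\kappa=H/(\rho+H)\le2/5$. The map $s\mapsto s+\kappa(\hat s-s)$ moves each point of $T_0$ by at most $H$ in the maximum norm, so it sends $T_0$ into $T$. Its Jacobian is at least $2^{-d}$. It changes $\lambda_\omega$ by $O(\log^2n)$. It lowers $\frac n2(s-\hat s)^\top\Sigma(s-\hat s)$ by at least

$$
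\frac{n\kappa(\rho-H)^2}{2L}\ge\frac{nH^2}{20L}\asymp\log^6n .
$$

Hence $\pi_\omega(T_0)=o(\pi_\omega(T))$, which is a contradiction.

Now let $y=\sqrt n\,\Sigma(s-\hat s)$, and let $T'$ be the image of $T$. Since $|\hat s|_\infty\le3H/2$, the set $T'$ contains a ball around zero with radius of order $\log^3n$. It has conditional posterior probability $1-o(1)$. By (8) and the Lipschitz bound on $\lambda_\omega$, the density of $y$ on $T'$ is proportional to

$$
\exp\big\{-\tfrac12y^\top\Sigma^{-1}y+o(1)(1+|y|)\big\}.
$$

By dominated convergence, the law of $y$ is within $o(1)$ of $\mathcal N(0,\Sigma)$ in total variation.

*Step 4.* On $T'$ define $\Psi(y)=\sqrt n\,(\psi(\theta_\omega(s))-\hat\psi_n)$. By (2) and (7), the map $y\mapsto\Psi(y)-y$ has Lipschitz constant $O(\delta_n)$. The same two displays give

$$
\psi(\theta_\omega(\hat s))-\psi(\theta_0)=a_\omega+\Sigma\hat s+O(\delta_n^2)=\mathbb P_n\tilde\psi+O(\delta_n^2),
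$$

so $\Psi(0)=o(1)$.

Extend $\Psi(y)-y$ to $\mathbb R^d$ by composing it with the projection onto the convex set $T'$. This keeps the Lipschitz constant. The extended $\Psi$ is a bi-Lipschitz bijection, with $\det D\Psi=1+o(1)$ almost everywhere and $|\Psi(y)-y|=o(1)(1+|y|)$.

Let $\phi$ be the density of $\mathcal N(0,\Sigma)$. By a change of variables, the total variation distance between this law and its image under $\Psi$ is

$$
\tfrac12\int\big|\phi(y)-\phi(\Psi(y))\det D\Psi(y)\big|\,dy=o(1).
$$

Thus typically the posterior law of $\sqrt n(\psi(\theta)-\hat\psi_n)$ given $\omega$ is within $o(1)$ of $\mathcal N(0,\Sigma)$. This limit does not depend on $\omega$, so averaging over $\omega$ proves Part 2. ∎

### A.2 Proofs of Lemmas 1–4

I first record some bounds on $Q_k$. Since $\sum_j2^{-j}=1$, the volume formula for an $\ell^1$ ball gives

$$
\nu\{N(u)=N,\ |u|\le b\}=(2b)^N/N! .
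$$

In particular $c_k\le e$.

For $\tau\le8^{-k}$, let $S_k(\tau)$ be the set of words with exactly the directions $1,\dots,k$, in that order, and with all $|t_i|\le\tau$. These words have length at most $\min(b_k,2^{-k})$. Therefore

$$
c_kQ_k(S_k(\tau))\ge e^{-1}2^{-k^2}\tau^k,\qquad c_k\ge c_kQ_k(S_k(8^{-k}))\ge e^{-4k^2}. \tag{9}
$$

It follows that

$$
Q_k(|u|>x)\le e^{4k^2+1-2^kx},\qquad Q_k(N(u)>2^k)\le e^{4k^2}\sum_{N>2^k}\frac1{N!}\le e^{4k^2+3-2^k}. \tag{10}
$$

**Proof of Lemma 1.** Let $\theta_i$ and $\theta_i'$ be the points reached after $i$ moves, and put $\Delta_i=\theta_i-\theta_i'$. Then

$$
\Delta_i-\Delta_{i-1}=t_i\big(V_{j_i}(\theta_{i-1})-V_{j_i}(\theta_{i-1}')\big)+(t_i-t_i')V_{j_i}(\theta_{i-1}').
$$

Hence $\|\Delta_i-\Delta_{i-1}\|_q\le|t_i|\,\|\Delta_{i-1}\|_q+|t_i-t_i'|$. The first claim follows because $\prod_i(1+|t_i|)\le e$. For the second, take $u'=u$, sum over $i$, and use the first claim. ∎

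**Proof of Lemma 2.** Let $K=\lceil2\log_2n\rceil$. Let $E$ be the event that $|u_k|\le2^{-k/2}$ for all $k>K$. By (10), $\mu(E^c)\le e^{-n/2}$. On $E$ the blocks beyond $K$ have total length at most $3/n$.

*Step 1.* By (9), the event that $u_k\in S_k(8^{-K})$ for all $k\le K$ has probability at least $e^{-O(K^3)}$. It is independent of $E$. When both events occur, the whole word has length at most $\epsilon_n$. Since $K^3=o(x_n)$,

$$
\Pi^*(\|\theta-\theta_0\|_2\le2\epsilon_n)\ge e^{-(L+1)x_n}.
$$

Integrating Part 2 of Assumption 1 along a segment shows that $P_0(\ell_{\theta_0}-\ell_\theta)$ and $P_0(\ell_{\theta_0}-\ell_\theta)^2$ are both $O(\|\theta-\theta_0\|_2^2)$. Lemma 8.1 of Ghosal, Ghosh and van der Vaart (2000) concerns any probability measure on the set where these two quantities are at most $\epsilon^2$. It states that the integral of $R_n$ against that measure exceeds $e^{-2n\epsilon^2}$ with probability at least $1-1/(n\epsilon^2)$. Hence, for some $C_0$, with probability tending to one,

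$$
\int R_n(\theta(\xi))\,\mu(d\xi)\ge e^{-(C_0-1)x_n}.
$$

By Fubini's theorem, the $P_0^n$-expectation of $\int\mathbf 1_{B_n}(\xi,Z^{(n)})R_n(\theta(\xi))\,\mu(d\xi)$ is the integral in Part 1. Markov's inequality now proves Part 1.

*Step 2.* Let $N$ be the number of moves in $u_1\cdots u_K$, and let $S$ be the sum of their direction indices. By (9) and the bound $2\sum_j2^{-j/2}\le5$,

$$
\int x_n^N\,2^{S/2}\,d\mu\le\prod_{k\le K}\exp(4k^2+5b_kx_n)\le e^{6x_n}.
$$

Put $A=C_0+1$. By Markov's inequality and $\log x_n\ge L^{-1}\log n$, outside a set of $\mu$-probability $e^{-Ax_n}$,

$$
N\le L(A+6)\,x_n/\log n,\qquad S\le3(A+6)\,x_n. \tag{11}
$$

Let $\Xi_n$ be the set of $\xi\in E$ that satisfy (11) and have $\bar\theta\in\Theta_n$. Then $\mu(\Xi_n^c)\le e^{-C_0x_n}$, so typically $\xi\in\Xi_n$.

To cover $\theta(\Xi_n)$, drop the blocks beyond $K$ and round the remaining step sizes toward zero to multiples of $n^{-2}$. Then replace $\bar\theta$ by a point of a $2C_A\delta_n$-net of $\Theta_n\cap\Theta_0$ that lies in $\Theta_0$. By (3) and Lemma 1, the end point moves by $O(\delta_n)$ in $\|\cdot\|_2$.

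At most $2^S$ sequences of positive integers have sum at most $S$. Each admits at most $(3n^2)^N$ rounded step sizes. By (11), there are $e^{O(x_n)}$ rounded words. Hence $\theta(\Xi_n)$ is covered by $e^{Cn\delta_n^2}$ Hellinger balls of radius $C\delta_n$, for some $C$.

*Step 3.* I use the Le Cam-Birgé tests (Ghosal and van der Vaart, 2017, Appendix D). For each $\theta_1$, there is a test of $\theta_0$ against the Hellinger ball of radius $h(\theta_0,\theta_1)/2$ around $\theta_1$ with both errors at most $e^{-cnh^2(\theta_0,\theta_1)}$, where $c>0$ is universal.

If a covering ball contains a point with $\|\theta-\theta_0\|_2>D\delta_n$, its center is at Hellinger distance at least $(D/L-C)\delta_n$ from $\theta_0$. Reject when the test for any such ball rejects. For $D$ large, the type I error tends to zero. The type II error is then at most $e^{-C_0x_n}$ at every such point of $\theta(\Xi_n)$.

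Apply Part 1 to the set on which $\xi\in\Xi_n$, $\|\theta(\xi)-\theta_0\|_2>D\delta_n$, and the test accepts. This proves Part 2. ∎

**Proof of Lemma 3.** Fix $\xi$ such that $\theta=\theta(\xi)$ satisfies $\|\theta-\theta_0\|_2\le D\delta_n$. Write $g=g_{\xi,l}$ and $h=h(\theta,\theta_0)\lesssim\delta_n$. Then

$$
P_\theta g^2\le2P_0g^2+2\Gamma_n^2h^2\lesssim\Gamma_n^2\delta_n^2,\qquad|(P_\theta-P_0)g|\le h\,(2P_\theta g^2+2P_0g^2)^{1/2}\lesssim\Gamma_n\delta_n^2 .
$$

By Bernstein's inequality, there is $c>0$ such that, for every $M\ge1$,

$$
P_\theta^n\big(|(\mathbb P_n-P_\theta)g|>M\Gamma_n\delta_n^2\big)\le2e^{-cMn\delta_n^2}.
$$

For $M$ large, the sum of these bounds over $l$ is at most $e^{-C_0x_n}$. The two parts of Lemma 2 complete the proof. ∎

**Proof of Lemma 4.** Step 1 shows that the late blocks have room to spare. Step 2 uses that room to move a long block into its predecessor.

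*Step 1.* Consider the event

$$
|u_k|\le b_k/2\quad\text{and}\quad N(u_k)\le2^k\qquad\text{for all }k\ge k_n-1. \tag{12}
$$

By (10), its complement has $\mu$-probability at most $\exp(-c\sqrt n/\log^3n)$ for some $c>0$. Since $x_n=o(\sqrt n/\log^3n)$, Lemma 2 shows that (12) holds typically.

*Step 2.* Work on $\mathcal E_n$ and fix $k\ge k_n$. Hold every coordinate of $\xi$ fixed except $(u_{k-1},u_k)$. Let $\Lambda(u,u')$ be the value of $R_n(\theta(\xi))$ when these two blocks are $u$ and $u'$. Define

$$
B_k=\big\{(u,u')\in U_{k-1}\times U_k:\ |uu'|\le b_{k-1},\ N(uu')<2^{k+1},\ |u'|>10k^22^{-k}\big\}.
$$

Take $(u,u')\in B_k$ and $v\in S_k(8^{-k})$. Then $(uu',v)\in U_{k-1}\times U_k$. Replacing $(u,u')$ by $(uu',v)$ changes the full word only by inserting $v$. Lemma 1, applied with zero steps in place of $v$, shows that the end point moves by at most $ek8^{-k}$ in $\|\cdot\|_\infty$. On $\mathcal E_n$, the log-likelihood therefore changes by at most $2eLk8^{-k}n\log n\le1$. Thus

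$$
\Lambda(u,u')\le e\,\Lambda(uu',v).
$$

The penalties in (4) satisfy

$$
2^{k-1}|u|+2^k|u'|=2^{k-1}|uu'|+2^{k-1}|u'|\ge2^{k-1}|uu'|+5k^2 .
$$

A word $w$ can be cut into two in $N(w)+1$ ways. Hence the image of $\nu\otimes\nu$ under concatenation is $(N(w)+1)\,\nu(dw)$. Combining these three facts gives

$$
\begin{aligned}
\iint_{B_k}\Lambda\,dQ_{k-1}\,dQ_k&\le\frac{e^{1-5k^2}}{c_{k-1}c_k}\iint_{B_k}\Lambda(uu',v)\,e^{-2^{k-1}|uu'|}\,\nu(du)\,\nu(du')\\
&\le\frac{2^{k+1}e^{1-5k^2}}{c_k}\int\Lambda(w,v)\,Q_{k-1}(dw).
\end{aligned}
$$

Average over $v$ with respect to $Q_k$ conditioned on $S_k(8^{-k})$. By (9),

$$
\iint_{B_k}\Lambda\,dQ_{k-1}\,dQ_k\le2^{k+1}e^{1-k^2}\iint\Lambda\,dQ_{k-1}\,dQ_k .
$$

Integrating over the other coordinates gives $\mu_n\big((u_{k-1},u_k)\in B_k\big)\le2^{k+1}e^{1-k^2}$. The sum of these bounds over $k\ge k_n$ tends to zero.

Under (12), the first two conditions in $B_k$ hold for every $k\ge k_n$. Hence typically $|u_k|\le10k^22^{-k}$ for all $k\ge k_n$. The sum of these lengths is $O(k_n^22^{-k_n})=O(n^{-1/2}\log^3n)$. ∎

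## Appendix B: Proofs of Propositions 1, 2 and 3

**Proof of Proposition 1.** For the first sentence, take images or products of the neighborhoods, sieves and nets.

In Part 1, a ball of radius $\epsilon_n$ has mass at least $n^{-O(1)}$, and $n^{O(1)}$ such balls cover the box.

Part 2 is Theorem 2.1 of van der Vaart and van Zanten (2008). That theorem gives mass at least $e^{-n\epsilon_n^2}$ to the ball of radius $2\epsilon_n$. For every $A>1$, it also gives a set of probability at least $1-e^{-An\epsilon_n^2}$ that is covered by $e^{6An\epsilon_n^2}$ balls of radius $3\epsilon_n$.

For Part 3, let $I_n=\lceil(n/\log n)^{d_w/(2\sigma+d_w)}\rceil$, so that $n\epsilon_n^2\asymp I_n\log n$. Consider the event that $I=I_n$ and the first $I_n$ coefficients are each within $1/n$ of their true values. It has probability at least $e^{-O(I_n\log n)}$, and it puts the series within $O(\epsilon_n)$ of the truth. For $M\ge1$, the set $\{I\le MI_n\}$ has complement of probability at most $e^{-cMI_n\log n}$. Its log covering number at radius $\epsilon_n$ is $O(MI_n\log n)$. Taking $M$ large in terms of $A$ finishes the proof. ∎

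**Proof of Proposition 2.**

*Step 1.* The bound $f_\vartheta\le f_{\vartheta'}e^{F|\vartheta-\vartheta'|_1}$ supplies local domination, so derivatives may be taken under the integral sign. Hence $I(\cdot)$ is Lipschitz and the usual information identities hold. Uniformly over $\vartheta_0\in\mathcal K_0$, Taylor's theorem gives

$$
|\nabla\log f_\vartheta-\nabla\log f_{\vartheta_0}|\lesssim F|\vartheta-\vartheta_0|,\qquad\int(\nabla\log f_\vartheta)f_{\vartheta_0}=-I(\vartheta_0)(\vartheta-\vartheta_0)+O(|\vartheta-\vartheta_0|^2).
$$

The score is $\dot\ell_\theta[v]=v(W)^\top\nabla\log f_{\theta(W)}(O)$. Integrating over $W$ verifies Parts 1 and 2 of Assumption 1.

The map $\vartheta\mapsto\sqrt{f_\vartheta}$ is injective and continuously differentiable into $L^2$, and its derivative has Gram matrix $I(\vartheta)/4$. It is therefore bi-Lipschitz on the compact set $\mathcal K$, which gives Part 3. The functions in (5) are bounded and Lipschitz on $\mathcal K$, which gives Assumption 2.

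*Step 2.* Here $\langle v,v'\rangle=P_0[v^\top I(\theta_0)v']$. Let $\tilde I$ be the matrix $\Sigma^{-1}$ in Part 1 of the proposition. Before rescaling, the $i$th map of the first kind in (5) represents the linear form $v\mapsto\mathbf e_i^\top\tilde Iv_\beta$ at $\theta_0$. Since $\tilde I$ is positive definite, combinations of these maps represent every linear form in $v_\beta$. Taking $\alpha=\tilde I^{-1}$ proves Part 1, with no remainder in (2).

The $l$th map of the second kind represents $v\mapsto P_0[\nabla_\eta\varphi_l(\theta_0)^\top v_\eta]$ plus a linear form in $v_\beta$. Hence some finite combination $\gamma$ of the $V_j(\theta_0)$ represents $v\mapsto P_0[\nabla\varphi(\theta_0)^\top v]$. Taylor's theorem and the Cauchy-Schwarz inequality give (2) for $\psi(\theta)=P_0\varphi(\theta(W))$.

The posterior law of $\sqrt n(\psi(\theta)-\hat\psi_n)$ therefore tends to $\mathcal N(0,\langle\gamma,\gamma\rangle)$. When $\langle\gamma,\gamma\rangle>0$, this is Part 2 of Theorem 1. When it is zero, the claim follows from (2) and Part 1 of Theorem 1.

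*Step 3.* Under the posterior, $G$ is independent of $\theta$. It is a Dirichlet process whose mean $\bar G$ is within $O(1/n)$ of the empirical law of $W$ in total variation. For bounded $g$, the variable $Gg$ has mean $\bar Gg$ and variance at most $\bar Gg^2/n$. For fixed bounded $g$, the posterior law of $\sqrt n(G-\mathbb P_n)g$ tends to $\mathcal N(0,\operatorname{Var}g(W))$ (Ghosal and van der Vaart, 2017, Chapter 4 and Theorem 12.2).

Put $g_\theta=\varphi(\theta(\cdot))-\varphi(\theta_0(\cdot))$. Apply Lemma 3 to $g_\theta$ and $g_\theta^2$, both set to zero when $\|\theta-\theta_0\|_2>D\delta_n$. Typically $(\mathbb P_n-P_0)g_\theta$ and $\mathbb P_ng_\theta^2$ are then $O(\delta_n^2)$. By Chebyshev's inequality, $\sqrt n(G-P_0)g_\theta\to0$ in posterior probability.

Let $\tilde\chi=\varphi(\theta_0(W))-\chi_0+\dot\ell_0[\gamma]$. Then

$$
\sqrt n(\chi-\chi_0-\mathbb P_n\tilde\chi)=\sqrt n(G-\mathbb P_n)\varphi(\theta_0)+\sqrt n(\psi(\theta)-\hat\psi_n)+\sqrt n(G-P_0)g_\theta .
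$$

The first two terms are independent under the posterior. Their limiting variances add to $P_0\tilde\chi^2$, because $\dot\ell_0[\gamma]$ has mean zero given $W$. The function $\tilde\chi$ is a score for $(G,\theta)$ and represents the derivative of $\chi$, so it is the efficient influence function. ∎

**Proof of Proposition 3.** Here $\dot\ell_p[v]=v/p$ and $\langle v,v'\rangle=\int vv'/p_0\,d\lambda$. Since $\int v\,d\lambda=0$,

$$
P_0\dot\ell_p[v]+\langle p-p_0,v\rangle=\int v\,\frac{(p-p_0)^2}{p\,p_0}\,d\lambda .
$$

This identity and the bounds $c\le p\le1/c$ give Assumption 1, with constant $F$ and $r=c$. Each $V_j$ is a product of bounded Lipschitz maps, so Assumption 2 holds. Finally, $\langle V_j(p_0),v\rangle=\int\dot\psi_{j,p_0}v\,d\lambda$ before rescaling. Condition (2) then follows from the $L^2$ Lipschitz property of $\dot\psi_j$ and the Cauchy-Schwarz inequality. ∎

## Appendix C: Proof of Theorem 2

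Let $\rho_0,\rho_1,\dots$ be the Rademacher functions, which are independent uniform signs under Lebesgue measure. Put $\epsilon=n^{-1/4}$ and $M=\lceil e^{3\sqrt n}\rceil$. Define

$$
p_0=1+\rho_0/4,\qquad p_i=p_0+\epsilon\rho_i\quad(1\le i\le M),\qquad\mathcal P_n=\{p_0,\dots,p_M\}.
$$

For large $n$, $\mathcal P_n\subset\Theta_0$ and $M+1\le e^{4n\epsilon^2}$. This proves Part 1. The bounds $\Sigma(p)=4\operatorname{Var}_pp(Z)$ stay away from zero and infinity on $\mathcal P_n$.

For $i,l\ge1$, the integral $\int p_ip_l/p_0$ equals one if $i\ne l$, and is at most $1+2\epsilon^2$ if $i=l$. The mixture $\bar P=M^{-1}\sum_{i\ge1}P_i^n$ therefore satisfies

$$
\chi^2(\bar P,P_0^n)\le(1+2\epsilon^2)^n/M\le e^{-\sqrt n}\to0 .
$$

For every $i\ge1$, $\psi(p_i)=\psi(p_0)+n^{-1/2}$. Suppose $T_n$ were uniformly asymptotically normal as in Part 2, and consider the event $\{T_n\le\psi(p_0)+n^{-1/2}\}$. Its probability would tend to $1/2$ under $\bar P$, and to a limit greater than $1/2$ under $P_0^n$. This contradicts $\|\bar P-P_0^n\|_{TV}\to0$. ∎
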